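\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
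\newcommand{\K}[1]{\ensuremath{(\mathrm{K}_{#1})}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{subsection}

\begin{document}

\title[Koszul moment maps]{The representations of reductive Lie algebras\\ whose moment map is Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the moment map of a completely reducible representation of a reductive Lie algebra, and $S/(\mu)$ the coordinate algebra of its zero fibre. We determine when this algebra is Koszul, answering a question of Conca, Herbig, and Iyengar. Apart from complete intersections, the only sources of the Koszul property are the standard representations of $\mathfrak{gl}_n$ and $\mathfrak{so}_n$. The proof identifies the linear syzygies of $\mu$ with skew-symmetric prolongations, which were classified by Kac, and then examines two strands of the minimal model of $S/(\mu)$.
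\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

When more equations are imposed on a space than it has room for, they satisfy relations, the relations satisfy further relations, and so on. One may hope that at every stage these are as simple as they could be. For the equations that come from a symmetry, we show that this hope is almost never fulfilled.

Let $\fg:V$ be a finite dimensional representation of a reductive Lie algebra over an algebraically closed field $k$ of characteristic zero. The components of its moment map $\mu\colon V\times V^*\to\fg^*$ are quadrics in $S:=k[V\times V^*]$. Motivated by deformation quantization, Conca, Herbig, and Iyengar~\cite{CHI} posed the following problem.

\medskip

\emph{Determine the representations for which $R:=S/(\mu)$ is a Koszul algebra.}

\medskip

Complete intersections of quadrics are Koszul, and $\mu$ is a complete intersection precisely when $V$ is $0$-modular; see~\cite{HS} and \ref{ss:ci}. The difficulty lies with the other representations. The main theorem of~\cite{CHI} treats the standard representations of the classical Lie algebras: $R$ is Koszul for $\fgl_n$ and $\fso_n$, but not for $\fsl_n$ with $n\ge2$, nor for $\fsp_n$. That paper also rules out $\fso_4:2k^4$, $\fsl_3:2k^3$ and, using work of Hreinsd\'ottir, the adjoint representation of $\fgl_n$ for $n\ge3$.

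We solve the problem for every completely reducible representation, and so for every representation of a semisimple Lie algebra. Without complete reducibility the problem would contain that of recognizing the Koszul algebras among all algebras defined by bilinear forms; see Remark~\ref{re:wild}.

The algebra $R$ depends only on the image of $\fg$ in $\fgl(V)$, so assume $\fg\subseteq\fgl(V)$. Write $V=U_1\oplus\dots\oplus U_t$ with $U_j$ irreducible of dimension $n_j$, and embed $\fgl(U_j)$ in $\fgl(V)$ by extending endomorphisms by zero. We call the summand $U_j$
\begin{itemize}
\item \emph{linear} if $n_j\ge2$ and $\fg$ contains $\fgl(U_j)$;
\item \emph{orthogonal} if $n_j\ge3$ and $\fso(U_j)$ is an ideal of $\fg$, for some nondegenerate quadratic form on $U_j$.
\end{itemize}
Let $V_0$ be the sum of the remaining $U_j$ and set $\fg_0:=\fg\cap\fgl(V_0)$. Thus $\fg_0$ consists of the elements that annihilate all the linear and orthogonal summands.

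\begin{theorem}
\label{th:main}
Let $\fg\subseteq\fgl(V)$ be a Lie algebra acting completely reducibly on $V$. The following conditions on $R=S/(\mu)$ are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The algebra $R$ is Koszul.
\item The moment map of $\fg_0:V_0$ is a complete intersection.
\item There is an equality
\[
\height(\mu)=\dim\fg-\sum_{U_j\ \mathrm{linear}}n_j(n_j-1)-\sum_{U_j\ \mathrm{orthogonal}}\binom{n_j-1}{2}\,.
\]
\item For each $i\le 6$ the space $\Tor^R_i(k,k)$ is concentrated in degree $i$, and no summand with $n_j\ge6$ satisfies $\fg\cap\fgl(U_j)=\fsl(U_j)$.
\end{enumerate}
When they hold, $\depth R=\dim R-\sum_{U_j\ \mathrm{linear}}(n_j-1)$.
\end{theorem}

The last clause in (4) is needed: for $\fsl_n:k^n$ the resolution of $k$ is linear for exactly $n$ steps~\cite[Section~5]{CHI}. By the theorem, this family is the only cause of a failure later than the sixth step. Here are two special cases of the result.

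\begin{corollary}
\label{co:semisimple}
Let $\fg\subseteq\fgl(V)$ be semisimple. Then $R$ is Koszul if and only if, for some $r\ge0$ and integers $n_i\ge3$, one has
\[
\fg=\fg_0\times\fso_{n_1}\times\dots\times\fso_{n_r}\quad\text{and}\quad V=V_0\oplus k^{n_1}\oplus\dots\oplus k^{n_r}\,,
\]
where each factor acts only on the corresponding summand, and the moment map of $\fg_0:V_0$ is a complete intersection.
\end{corollary}

\begin{corollary}
\label{co:classical}
Let $V$ be the sum of $m\ge1$ copies of the standard representation.
\begin{enumerate}[\quad\rm(1)]
\item For $\fgl_n:mk^n$ with $n\ge2$, the algebra $R$ is Koszul exactly when $m=1$ or $m\ge2n-1$.
\item For $\fso_n:mk^n$ with $n\ge3$, it is Koszul exactly when $m=1$ or $m\ge n-1$.
\item For $\fsl_n:mk^n$ with $n\ge2$, it is Koszul exactly when $m\ge2n-2$.
\item For $\fsp_n:mk^{2n}$ with $n\ge1$, it is Koszul exactly when $m\ge2n$.
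\end{enumerate}
\end{corollary}

The case $m=1$ recovers the Koszul assertions in the main theorem of~\cite{CHI}. Those were deduced from complete Betti tables, which are not available in general. We start instead from the fact that when $R$ is Koszul the nontrivial syzygies of $\mu$ are generated by linear ones. The linear syzygies form the skew-symmetric prolongations of $\fg:V$ and $\fg:V^*$. This reduces the problem to irreducible representations with nonzero prolongation; see Sections~\ref{se:moment} and~\ref{se:koszul}. The reduction is modelled on Berger's criterion in holonomy theory, where the same prolongations appear in work of Galaev~\cite{Ga,Ga2}. Their classification, due to Kac~\cite{Kac}, is the main result we quote.

Most entries in Kac's list are excluded in Section~\ref{se:irreducible} by the Betti numbers of the Jacobian module; the idea behind this test is due to Blum~\cite{Bl}. Two infinite families that pass it require a finer obstruction: symmetric matrices, and matrices of size $(m+1)\times m$. They occupy Sections~\ref{se:symmetric} and~\ref{se:almost}. The results stated above are proved in Section~\ref{se:general}.

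\section{Moment maps}
\label{se:moment}

Let $\fg\subseteq\fgl(V)$ be a Lie subalgebra. The components of its moment map are
\[
\mu_\xi(v,\lambda):=\langle\lambda,\xi v\rangle\qquad\text{for $\xi\in\fg$, $v\in V$, and $\lambda\in V^*$.}
\]
The map $\xi\mapsto\mu_\xi$ is injective. We write $R(\fg:V)$ for $R=S/(\mu)$ when the representation has to be specified. Give the coordinates on $V$ bidegree $[1,0]$ and those on $V^*$ bidegree $[0,1]$, so that each $\mu_\xi$ has bidegree $[1,1]$. The second component of a bidegree is called its \emph{weight}.

\subsection{Complete intersections}
\label{ss:ci}
The moment map is a \emph{complete intersection} if $\height(\mu)=\dim\fg$. Let $\fg_v$ be the stabilizer of $v\in V$. The fibre of $\mu^{-1}(0)\to V$ over $v$ is $(\fg v)^\perp$, of dimension $\dim V-\dim\fg+\dim\fg_v$. Hence $\mu$ is a complete intersection if and only if
\begin{equation}
\label{eq:modular}
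\codim_V\{v\mid\dim\fg_v\ge r\}\ge r\quad\text{for all $r$.}
\end{equation}
This is the condition that $V$ be $0$-modular~\cite{HS}.

\subsection{The Jacobian module}
Set $P:=k[V]$; this is the weight zero part of both $S$ and $R$. The weight one part of $R$ is the graded $P$-module
\[
M:=\Coker\big(\fg\otimes P(-1)\xrightarrow{\ D\ }V\otimes P\big),\quad\text{where $D(v)\xi=\xi v$.}
\]
It is the Jacobian module of the representation; see Panyushev~\cite{Pa}.

\subsection{Linear syzygies}
\label{ss:syzygies}
The first two \emph{skew-symmetric prolongations} of $\fg:V$ are
\begin{align*}
\fg^{[1]}(V)&:=\{\varphi\in\Hom_k(V,\fg)\mid\varphi(v)v=0\text{ for all }v\in V\}\,,\\
\fg^{[2]}(V)&:=\{\theta\in\Hom_k(V,\fg^{[1]}(V))\mid\theta(v)(v)=0\text{ for all }v\in V\}\,.
\end{align*}
A syzygy of $\mu$ is a polynomial map $\xi\colon V\times V^*\to\fg$ with $\langle\lambda,\xi(v,\lambda)v\rangle=0$ identically. Separating bidegrees shows that the space of linear syzygies is
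\[
\fg^{[1]}(V)\oplus\fg^{[1]}(V^*)\,.
\]
Let $\fh=\fh(\fg:V)$ be the subspace of $\fg$ spanned by the values of the linear syzygies. It is an ideal, because the prolongations are stable under the action of $\fg$ given by $(\xi\varphi)(v)=[\xi,\varphi(v)]-\varphi(\xi v)$.

\begin{lemma}
\label{le:split}
Let $V=U_1\oplus\dots\oplus U_t$ with each $U_j$ irreducible, and set $\fh_j:=\fh\cap\fgl(U_j)$. Then $\fh=\bigoplus_j\fh_j$ and $\fh(\fh_j:U_j)=\fh_j$. If $\fh_j\ne0$, then it acts irreducibly on $U_j$.
\end{lemma}

\begin{proof}
For $\varphi\in\fg^{[1]}(V)$, polarization gives $\varphi(v)w=-\varphi(w)v$. When $v\in U_j$ and $w\in U_l$ with $l\ne j$, the two sides lie in different summands, so both vanish. Thus $\varphi(U_j)\subseteq\fh_j$, and $\varphi$ restricts to an element of $\fh_j^{[1]}(U_j)$. The same argument applies to $V^*$. This proves the two equalities.

The Lie algebra $\fg$ is reductive, so it is the product of $\fh_j$ and another ideal. The isotypic components of $U_j$ under $\fh_j$ are therefore $\fg$-stable, and hence $U_j\cong W^{\oplus r}$ for an irreducible $\fh_j$-module $W$. Suppose $r\ge2$. By the first paragraph, applied to $\fh_j:W^{\oplus r}$, the space $\fh_j=\fh(\fh_j:U_j)$ is spanned by elements that annihilate some copy of $W$. Such elements annihilate every copy, so $\fh_j=0$.
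\end{proof}

If $\fg$ acts irreducibly, then $\fs:=[\fg,\fg]$ is semisimple and $\fg$ is $\fs$ or $\fs\oplus k\,\id$. The next result is a form of Kac's classification of transitive irreducible Lie superalgebras with a consistent grading of depth one~\cite[Theorem~4]{Kac}. It is stated in terms of prolongations in~\cite[Theorem~5.1]{Ga}. The latter reference works over $\mathbb C$; this is no restriction, since the pairs $\fg:V$ in question are defined over $\mathbb Q$.

\begin{theorem}[Kac]
\label{th:kac}
Let $\fg\subseteq\fgl(V)$ act irreducibly, with $\fg^{[1]}(V)\ne0$. Either $\fs=\fsl(V)$ with $\dim V\ge2$, or $\fs=\fso(V)$ with $\dim V\ge3$, or else $\fg^{[2]}(V)=0$ and, up to isomorphism of pairs, $\fg:V$ occurs in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|l}
&\fs&V&\dim\fg^{[1]}(V)&\text{conditions}\\\hline
\mathrm{(a)}&\fsp_n&k^{2n}&2n&n\ge2\text{ and }\id\in\fg\\
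\mathrm{(b)}&\text{simple}&\fs&1&\rank\fs\ge2\\
\mathrm{(c)}&\fsl_n&\wedge^2k^n&\binom{n+1}2&n\ge5\\
\mathrm{(d)}&\fsl_n&\Sym^2k^n&\binom n2&n\ge3\\
\mathrm{(e)}&\fsl_n\times\fsl_n&k^n\otimes k^n&n^2&n\ge3\\
\mathrm{(f)}&\fsl_n\times\fsl_m&k^n\otimes k^m&nm&n>m\ge2\text{ and }\id\in\fg
\end{array}
\]
\end{theorem}

\section{Koszul algebras}
\label{se:koszul}

This section sets up the obstructions to the Koszul property that are used later. We say that a standard graded $k$-algebra $A$ satisfies \K d if $\Tor^A_i(k,k)$ is concentrated in total degree $i$ for each $i\le d$. Thus $A$ is Koszul when it satisfies \K d for all $d$.

\begin{remark}
\label{re:transfer}
Let $A$ be the quotient of a tensor product $A_1\otimes\dots\otimes A_r$ of standard graded algebras by a regular sequence of $e$ quadrics. With $s$ recording the internal degree and $u$ the homological one, the Poincar\'e series of $k$ satisfy
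\[
\operatorname{P}^A_k(s,u)=(1-s^2u^2)^{-e}\prod_j\operatorname{P}^{A_j}_k(s,u)\,.
\]
This follows from the K\"unneth formula and the graded version of~\cite[Proposition~3.3.5]{Av}. Every factor has nonnegative coefficients and constant term $1$. Therefore $A$ satisfies \K d if and only if each $A_j$ does.
\end{remark}

\subsection{Minimal models}
\label{ss:model}
Let $R=R(\fg:V)$ and let $T=S[X]$ be the bigraded minimal model of $S\to R$; see~\cite[Section~7.2]{Av} and~\cite[Section~3]{ACI}. It is a DG algebra resolution of $R$, free as a graded-commutative $S$-algebra on sets $X_i$ of variables of homological degree $i\ge1$. The subalgebra $S[X_1]$ is the Koszul complex on $\mu$. For $i\ge2$ the differential maps $X_i$ bijectively to cycles whose classes minimally generate $\HH_{i-1}(S[X_{<i}])$. The coefficient of any variable in the differential of another lies in the maximal ideal of $S$.

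Each variable in $X_i$ gives a nonzero element of $\Tor^R_{i+1}(k,k)$ of the same internal degree~\cite[Theorem~7.2.6]{Av}. Consequently:
\begin{equation}
\label{eq:linear}
\text{if $R$ satisfies \K d, then $X_i$ lies in total degree $i+1$ for $i<d$.}
\end{equation}

\begin{lemma}
\label{le:reduction}
If $R$ satisfies \K3, then it is the quotient of $R(\fh:V)$ by a regular sequence of $\dim(\fg/\fh)$ quadrics. In particular, if also $\fh=0$, then $\mu$ is a complete intersection.
\end{lemma}

\begin{proof}
By \eqref{eq:linear} for $i=2$, the module of syzygies of $\mu$ is generated by the Koszul relations and the linear syzygies. The latter lie in $\fh\otimes S$.

Set $A:=R(\fh:V)$ and let $f_1,\dots,f_e\in A$ be the components of $\mu$ given by a basis of a complement of $\fh$ in $\fg$. Every syzygy of the $f_i$ over $A$ is the image of a syzygy of $\mu$ under the projection $\fg\otimes S\to(\fg/\fh)\otimes A$. This projection kills $\fh\otimes S$, and takes Koszul relations to combinations of Koszul relations on the $f_i$. So the first Koszul homology of $f_1,\dots,f_e$ on $A$ vanishes, and the sequence is regular.
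\end{proof}

\subsection{Two strands of the model}
\label{ss:strands}
Every variable in $X$ has positive weight. Indeed, this holds for $X_1$. If it holds for $X_{<i}$, then the weight zero part of $S[X_{<i}]$ is $P$, which has no higher homology, so it holds for $X_i$.

The part of $T$ of a given weight is a complex of free $P$-modules with no homology in positive degrees. We grade it by the first component of the bidegree.

Let $F$ be the part of weight one. A basis of $V$ and the variables of weight one form a basis of $F$, and $F$ is the minimal free resolution of $M$.

The part of weight two contains the subcomplex $C$ spanned by products of two elements of $F$. This is the graded symmetric square $\Sym^2_PF$. In characteristic zero it is a direct summand of $F\otimes_PF$, and hence
\begin{equation}
\label{eq:summand}
\text{$\HH_i(C)$ is a direct summand of $\Tor^P_i(M,M)$.}
\end{equation}
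Let $E$ be the quotient of the weight two part by $C$. It is a minimal complex of free $P$-modules, with basis the variables of weight two; in particular $E_0=E_1=0$. The long exact sequence in homology yields
\begin{equation}
\label{eq:shift}
\HH_{i+1}(E)\cong\HH_i(C)\quad\text{for $i\ge1$.}
\end{equation}

\begin{lemma}
\label{le:strands}
Assume that $R$ satisfies \K6.
\begin{enumerate}[\quad\rm(1)]
\item For $i\le5$ the module $F_i$ is generated in degree $i$, and $E_i$ in degree $i-1$.
\item The rank of $E_2$ is $\dim\fg^{[1]}(V^*)$.
\item If $\fg^{[2]}(V)=0$, then $F$ is the complex
\[
0\lra\fg^{[1]}(V)\otimes P(-2)\lra\fg\otimes P(-1)\xrightarrow{\ D\ }V\otimes P\lra0\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates \eqref{eq:linear}. The variables in $X_2$ correspond to a basis of the linear syzygies, and those of weight two to a basis of $\fg^{[1]}(V^*)$; this gives (2). By (1), the generators of $F_2$ form a basis of the degree two part of the kernel of $D$, which is $\fg^{[1]}(V)$. Likewise those of $F_3$ form a basis of $\fg^{[2]}(V)$, whence (3).
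\end{proof}

\begin{remark}
\label{re:sl}
For $n\ge2$ the algebra $R(\fsl_n:k^n)$ fails \K{n+1}. This is proved in \cite[Section~5]{CHI} with Massey products, and can also be seen as follows. The components of $\mu$ are $p_iq_j$ and $p_iq_i-p_jq_j$ for $i\ne j$, so $M_1\cong k$ and $M_2=0$. Thus $M$ has socle in degree one, and $F_n$ has a generator of degree $n+1$. It is a variable in $X_n$ of total degree $n+2$. Now apply \eqref{eq:linear}.
\end{remark}

\section{The symmetric case}
\label{se:symmetric}

In this section $n\ge3$ and $\fg=\fsl_n$ acts on the space $V$ of symmetric $n\times n$ matrices by $\xi\cdot v=\xi v+v\xi^{\top}$.

\subsection{Submaximal minors}
Let $Y$ be the generic symmetric matrix over $P$, let $I$ be the ideal of its minors of size $n-1$, and set $A:=P/I$. The ring $A$ is a Cohen--Macaulay normal domain of codimension three, with divisor class group $\mathbb Z/2$; see Kutz~\cite{Ku} and Goto~\cite{Go}. By J\'ozefiak~\cite{Jo}, its minimal free resolution has the form
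\begin{equation}
\label{eq:jozefiak}
0\lra P(-n-1)^{\binom n2}\lra P(-n)^{n^2-1}\lra P(-n+1)^{\binom{n+1}2}\lra P\,.
\end{equation}

The partial derivatives of $\det Y$ minimally generate $I$, so they define a surjection $V\otimes P\to I(n-1)$. Its kernel contains the image of $D$, because $\det Y$ is $\fg$-invariant. The columns of $D$ are $n^2-1$ independent linear relations, so by \eqref{eq:jozefiak} they generate the kernel. Thus $M\cong I(n-1)$.

\begin{proposition}
\label{pr:symmetric}
The algebra $R(\fsl_n:\Sym^2k^n)$ fails \K6 for each $n\ge3$.
\end{proposition}

\begin{proof}
Suppose that \K6 holds. In this proof, isomorphisms of graded modules are understood up to a shift in degree. For $i\ge1$ one has
\[
\Tor^P_i(M,M)\cong\Tor^P_{i+2}(A,A)\,.
\]
This is zero for $i\ge2$. Hence, by \eqref{eq:summand} and \eqref{eq:shift}, the complex $\cdots\to E_3\to E_2$ is the minimal free resolution of $\HH_1(C)$. The pair $\fg:V^*$ is isomorphic to $\fg:V$, so $E_2$ has rank $\binom n2$ by Lemma~\ref{le:strands}(2). In particular $\HH_1(C)\ne0$.

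Let $\omega:=\Ext^3_P(A,P)$ be the canonical module of $A$. Computing with \eqref{eq:jozefiak} gives $\Tor^P_3(A,A)\cong\Hom_A(\omega,A)$. This $A$-module is torsion-free of rank one, hence indecomposable, so \eqref{eq:summand} gives the first isomorphism below:
\[
\HH_1(C)\cong\Hom_A(\omega,A)\cong\omega\,.
\]
The second holds because $\omega$ is reflexive of rank one and the class group is $\mathbb Z/2$. It can be chosen homogeneous, since the homomorphisms between the two modules form a graded module that is free of rank one.

The minimal free resolution of $\omega$ is the dual of \eqref{eq:jozefiak}. Its third differential therefore has entries of degree $n-1\ge2$. But $E_5\to E_4$ has linear entries by Lemma~\ref{le:strands}(1), a contradiction.
\end{proof}

\begin{remark}
For $n=3$ the algebra $R$ is the Rees algebra of the ideal of the Veronese surface, and the proposition was known: Sammartano~\cite[Example~4.13]{Sa} reports that $\Tor^R_6(k,k)_7$ has dimension $32$. For $n=4$, Conca observed that $I^2$ does not have a linear resolution; see the end of~\cite{BCV}. By~\cite{Bl}, the Rees algebra of $I$ is then not Koszul.
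\end{remark}

\section{The almost square case}
\label{se:almost}

In this section $m\ge2$ and $n=m+1$. Let $V$ be the space of $n\times m$ matrices, with
\[
\fg:=\{(a,b)\in\fgl_n\times\fgl_m\mid\tr a=\tr b\}\quad\text{acting by}\quad(a,b)\cdot v=av-vb\,.
\]
The pair $(1,1)$ spans a complement of $\fg$ in $\fgl_n\times\fgl_m$ and acts as zero. Hence, as a subalgebra of $\fgl(V)=\fgl_n\otimes\fgl_m$, one has $\fg=\fgl_n\otimes1+1\otimes\fgl_m$. This is case (f) of Theorem~\ref{th:kac}.

Let $Y$ be the generic $n\times m$ matrix over $P$. Its maximal minors generate a prime ideal $\fp$ of height two. Write $\kappa$ for the residue field of $P_\fp$.

\begin{lemma}
\label{le:local}
The support of $M$ is the variety of $\fp$, and $M_\fp\cong\kappa^2$. Moreover $\HH_1(C)_\fp$ has length at least two, and $\HH_2(C)$ is a nonzero torsion $P$-module.
\end{lemma}

\begin{proof}
The image of $D$ consists of the matrices $aY-Yb$, where $a$ and $b$ are arbitrary square matrices over $P$. Thus
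\[
M\cong\Coker(Y)\otimes_P\Coker(Y^{\top})\,.
\]
The second factor vanishes at primes not containing $\fp$. The minors of $Y$ of size $m-1$ are units in $P_\fp$. Over this ring, row and column operations therefore bring $Y$ to block diagonal form, with one block the identity of size $m-1$ and the other a column $(f,g)^{\top}$, where $(f,g)=\fp P_\fp$. It follows that $M_\fp\cong\kappa^2$.

Let $K$ be the Koszul complex on $f,g$ over $P_\fp$. The minimal resolution $K\oplus K$ of $M_\fp$ is a direct summand of $F_\fp$, so $K\otimes K$ is a direct summand of $C_\fp=\Sym^2F_\fp$. Its homology is $\kappa^2$ in degree one and $\kappa$ in degree two. Finally, $\HH_2(C)$ is torsion by \eqref{eq:summand}.
\end{proof}

\subsection{An invariant form}
The symmetric form $\tr(aa')-\tr(bb')$ on $\fgl_n\times\fgl_m$ is invariant and nondegenerate. It remains nondegenerate on $\fg$, which is the orthogonal complement of the non-isotropic vector $(1,1)$. Identify $V^*$ with the $m\times n$ matrices by the trace pairing. The adjoint of $D(v)\colon\fg\to V$ is then $\lambda\mapsto(v\lambda,\lambda v)$, and $D(v)$ sends this pair to $v\lambda v-v\lambda v=0$.

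Fix a basis of $V$ and an orthonormal basis of $\fg$, and view $D$ as a matrix of linear forms. We have shown that
\begin{equation}
\label{eq:DDt}
DD^{\top}=0\,.
\end{equation}
For $\xi\in\fg$ the matrix of $\ad\xi$ is skew-symmetric, and the identity $\eta\xi v=\xi\eta v-[\xi,\eta]v$, for $\eta\in\fg$, reads
\begin{equation}
\label{eq:equivariant}
D(\xi v)=\xi D(v)-D(v)\ad\xi\,.
\end{equation}

\begin{proposition}
\label{pr:almost}
The algebra $R(\fg:V)$ fails \K6 for each $m\ge2$.
\end{proposition}

\begin{proof}
Suppose that \K6 holds. By Theorem~\ref{th:kac} and Lemma~\ref{le:strands}, the resolution $F$ has length two and $F_2$ has rank $nm$. The pair $\fg:V^*$ is isomorphic to $\fg:V$, so $E_2$ has rank $nm$ as well.

The $nm$ rows of $D$ are linearly independent over $k$, since $\id\in\fg$. By \eqref{eq:DDt} they form a basis of $\fg^{[1]}(V)$. Thus $F_0$, $F_1$, and $F_2$ have bases $y$, $x$, and $z$, written as columns, with
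\[
\partial x=D^{\top}y\quad\text{and}\quad\partial z=Dx\,.
\]
Identify the element $y^{\top}Wx$ of $C_1$ with the matrix $W$. Identify the element $y^{\top}\alpha z-\frac12x^{\top}\beta x$ of $C_2$ with the pair $(\alpha,\beta)$ of square matrices, where $\beta$ is skew-symmetric. All these matrices have entries in $P$. Constant matrices have degree one in $C_1$ and degree two in $C_2$. The Leibniz rule gives
\begin{equation}
\label{eq:C}
\partial W=0\iff WD^{\top}+DW^{\top}=0\,,\qquad\text{and}\qquad\partial(\alpha,\beta)=\alpha D-D\beta\,.
\end{equation}

\begin{Claim}
$\HH_1(C)\cong M(-1)$.
\end{Claim}

Polarizing \eqref{eq:DDt} shows that for each $w\in V$ the constant matrix $D(w)$ is a cycle. So $w\mapsto D(w)$ extends to a $P$-linear map $V\otimes P(-1)\to\HH_1(C)$. By \eqref{eq:equivariant} and \eqref{eq:C}, it takes the relation of $M$ given by $\xi\in\fg$ to the class of $\partial(\xi,\ad\xi)$, which is zero. Hence it induces a map
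\[
\gamma\colon M(-1)\lra\HH_1(C)\,.
\]
This map is injective in degree one, since $D(w)\ne0$ for $w\ne0$ and $C_1$ has no nonzero boundaries of degree one. On the other hand $\HH_1(C)\cong\HH_2(E)$ is a quotient of $E_2$, so it is generated by $nm=\dim V$ elements of degree one. Thus $\gamma$ is surjective.

Comparing lengths with Lemma~\ref{le:local}, one finds that $\gamma_\fp$ is bijective. As $M$ has projective dimension two, its associated primes have height at most two, so $\fp$ is the only one. Therefore $\gamma$ is injective, and the claim follows.

\begin{Claim}
The module $N:=\HH_2(C)$ is zero in degrees $\le2$.
\end{Claim}

The module $C_2$ is generated in degree two. A cycle of that degree is a pair of constant matrices with $\alpha D=D\beta$. Viewing $\alpha$ and $\beta$ as endomorphisms of $V$ and $\fg$, this says that
\[
\alpha\circ\xi=\beta(\xi)\quad\text{for each $\xi\in\fg$.}
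\]
In particular $\alpha\circ\fg\subseteq\fg$. Taking $\xi=\id$ gives $\alpha=a\otimes1+1\otimes b$ for some $a,b$. Taking $\xi=a'\otimes1$ and $\xi=1\otimes b'$ then shows that $a'\otimes b$ and $a\otimes b'$ lie in $\fg$ for all $a',b'$. Now $\fg$ is the kernel of the projection
\[
\fgl_n\otimes\fgl_m\lra(\fgl_n/k)\otimes(\fgl_m/k)\,.
\]
Since $n,m\ge2$, both $a$ and $b$ must be scalars. So $\alpha$ is a scalar, and $\beta$ is multiplication by the same scalar. As $\beta$ is skew-symmetric, the scalar is zero. This justifies the claim.

\medskip

By \eqref{eq:summand} and \eqref{eq:shift}, the only homology modules of $E$ are $\HH_2(E)\cong M(-1)$ and $\HH_3(E)\cong N$. Applying $-\otimes^{\mathbf L}_Pk$ to the resulting exact triangle
\[
\Sigma^3N\lra E\lra\Sigma^2M(-1)\lra
\]
yields an exact sequence
\[
0=\Tor^P_3(M(-1),k)\lra\Tor^P_1(N,k)\lra E_4\otimes_Pk\,.
\]
The last term is concentrated in degree three, by Lemma~\ref{le:strands}(1). The middle one lives in degrees $\ge4$, by the second claim. Thus $\Tor^P_1(N,k)=0$ and $N$ is free. This contradicts Lemma~\ref{le:local}.
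\end{proof}

\section{The irreducible case}
\label{se:irreducible}

We now go through the list in Theorem~\ref{th:kac}. Several entries are eliminated by the following standard observation.

\begin{lemma}
\label{le:numerical}
If a graded $P$-module $L$ has a free resolution
\[
0\lra P(-2)^{b_2}\lra P(-1)^{b_1}\lra P^{b_0}\lra0\,,
\]
then $b_0-b_1+b_2\ge0$ and $b_1\ge2b_2$.
\end{lemma}

\begin{proof}
The integer $r:=b_0-b_1+b_2$ is the rank of $L$. Some $r$ of the generators span a free submodule, and the quotient by it has Hilbert series
\[
\frac{b_0-r-b_1s+b_2s^2}{(1-s)^{\dim P}}=\frac{b_1-b_2-b_2s}{(1-s)^{\dim P-1}}\,.
\]
This is nonnegative for $0<s<1$. Now let $s$ tend to $1$.
\end{proof}

\begin{theorem}
\label{th:irreducible}
Let $\fg\subseteq\fgl(V)$ be nonzero and act irreducibly, with $\fh(\fg:V)=\fg$. If $R(\fg:V)$ satisfies \K6, then $\fg$ is $\fgl(V)$ with $\dim V\ge2$, or $\fso(V)$ with $\dim V\ge3$, or $\fsl(V)$ with $\dim V\ge6$.
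\end{theorem}

\begin{proof}
The module $V^*$ is the twist of $V$ by an automorphism of $\fg$, namely a Chevalley involution of $\fs$ extended by $-1$ on the centre. So $\fg^{[1]}(V^*)$ is zero, or takes values in $\fs$, whenever $\fg^{[1]}(V)$ does. The hypothesis $\fh=\fg$ thus implies that $\fg^{[1]}(V)\ne0$, and that $\fg=\fs$ if $\fg^{[1]}(V)$ takes values in $\fs$. In particular Theorem~\ref{th:kac} applies.

If $\fs=\fsl(V)$, then $\fg$ is $\fgl(V)$ or $\fsl(V)$. In the latter case $\dim V\ge6$, by Remark~\ref{re:sl}.

If $\fs=\fso(V)$, write $\varphi\in\fg^{[1]}(V)$ as $\varphi(v)=\varphi_0(v)+\ell(v)\id$ with $\varphi_0(v)\in\fs$. Then $0=(\varphi(v)v,v)=\ell(v)(v,v)$ for all $v$, so $\ell=0$. Hence $\fg=\fso(V)$.

It remains to exclude the cases (a)--(f). In each of them Lemma~\ref{le:strands}(3) shows that $M$ has a resolution as in Lemma~\ref{le:numerical}, with
\[
b_0=\dim V\,,\qquad b_1=\dim\fg\,,\qquad b_2=\dim\fg^{[1]}(V)\,.
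\]

(a) One has $b_0-b_1+b_2=4n-(2n^2+n+1)=-(2n-1)(n-1)<0$.

(b) The kernel of $D$ has rank $b_2=1$, so $\dim\fg_v=1$ for general $v$. However $\fg_v$ contains the centralizer of $v$ in $\fs$, whose dimension is at least $\rank\fs\ge2$.

(c) One has $b_1\le n^2<n(n+1)=2b_2$.

(d) For each skew-symmetric matrix $Z$, the map $v\mapsto vZ$ from symmetric matrices to $\fsl_n$ lies in $\fg^{[1]}(V)$. These maps form a space of dimension $\binom n2$, which is therefore all of $\fg^{[1]}(V)$. Thus $\fg=\fsl_n$, contradicting Proposition~\ref{pr:symmetric}.

(e) One has $b_1\le2n^2-1<2b_2$.

(f) One has $b_0-b_1+b_2=1-(n-m)^2$, which forces $n=m+1$. This contradicts Proposition~\ref{pr:almost}.
\end{proof}

\section{The general case}
\label{se:general}

We return to the notation of the introduction. Number the summands so that $U_1,\dots,U_r$ are the orthogonal ones and $U_{r+1},\dots,U_l$ the linear ones. For $1\le j\le l$ let $\fb_j$ be $\fso(U_j)$ or $\fgl(U_j)$ accordingly, and set
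\[
\fb:=\bigoplus_{j=1}^l\fb_j\,,\qquad R_j:=R(\fb_j:U_j)\,,\qquad R_0:=R(\fg_0:V_0)\,.
\]

\subsection{The two Koszul families}
\label{ss:blocks}
When $U_j$ is orthogonal, $R_j$ is defined by the maximal minors of a generic $2\times n_j$ matrix. It is a Cohen--Macaulay domain of dimension $n_j+1$. When $U_j$ is linear, $R_j$ is defined by quadratic monomials, and has dimension $n_j$ and depth one. In both cases $R_j$ is Koszul; see~\cite[Section~4]{CHI}.

\begin{lemma}
\label{le:structure}
The algebra $R$ is the quotient of $R_0\otimes R_1\otimes\dots\otimes R_l$ by a regular sequence of $e:=\dim\fg-\dim\fb-\dim\fg_0$ quadrics.
\end{lemma}

\begin{proof}
The tensor product is $R(\fb\oplus\fg_0:V)$. For $j\le r$ the Lie algebra $\fso(U_j)$ is semisimple and acts irreducibly, so its normalizer in $\fgl(U_j)$ is $\fso(U_j)\oplus k\,\id$. Hence $\fg=\fb\oplus\fg'$, where $\fg'$ consists of the elements that annihilate the linear summands and act on each orthogonal $U_j$ by a scalar $\chi_j$. The common kernel of $\chi_1,\dots,\chi_r$ on $\fg'$ is $\fg_0$. After renumbering the orthogonal summands, one can therefore choose $\eta_1,\dots,\eta_e\in\fg'$, forming a basis modulo $\fg_0$, with $\chi_j(\eta_i)=\delta_{ij}$ for $i,j\le e$.

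Set $Q:=R_0\otimes R_{e+1}\otimes\dots\otimes R_l$. For $i\le e$ let $z_i\in R_i$ be the class of the dual pairing on $U_i\times U_i^*$. The image of $\mu_{\eta_i}$ in the tensor product is $z_i+w_i$, for some quadric $w_i\in Q$. Since $\id\notin\fso(U_i)$, the element $z_i$ of the domain $R_i$ is nonzero, so $R_i$ is free over the polynomial ring $k[z_i]$. Thus $R_0\otimes\dots\otimes R_l$ is free over $Q[z_1,\dots,z_e]$. The sequence $z_1+w_1,\dots,z_e+w_e$ is regular on the latter ring, and hence on the former.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(2)$\implies$(1). The algebra $R_0$ is a complete intersection of quadrics, and $R_1,\dots,R_l$ are Koszul. Apply Lemma~\ref{le:structure} and Remark~\ref{re:transfer}.

For the next two implications, note that $R(\fh:V)=\bigotimes_jR(\fh_j:U_j)$ by Lemma~\ref{le:split}. So Lemma~\ref{le:reduction} and Remark~\ref{re:transfer} give the following statement.
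\begin{equation}
\label{eq:descent}
\text{If $R$ satisfies \K d with $d\ge3$, then so does each $R(\fh_j:U_j)$.}
\end{equation}

(1)$\implies$(4). The condition on Tor is clear. Suppose that $\fg\cap\fgl(U_j)=\fsl(U_j)$ with $n_j\ge6$. Choose independent $\lambda_1,\lambda_2\in U_j^*$ and a nonzero $w\in U_j$ on which both vanish. The map
\[
v\longmapsto\lambda_1(v)\,w\otimes\lambda_2-\lambda_2(v)\,w\otimes\lambda_1
\]
is a nonzero linear syzygy with values in $\fsl(U_j)$. Thus $\fh_j$ is a nonzero ideal of $\fsl(U_j)$, and so equals it. By \eqref{eq:descent} the algebra $R(\fsl(U_j):U_j)$ is Koszul, contradicting Remark~\ref{re:sl}.

(4)$\implies$(2). By \eqref{eq:descent}, Lemma~\ref{le:split}, and Theorem~\ref{th:irreducible}, each nonzero $\fh_j$ is $\fgl(U_j)$ with $n_j\ge2$, or $\fso(U_j)$ with $n_j\ge3$, or $\fsl(U_j)$ with $n_j\ge6$. In the last case (4) forces $\fg\cap\fgl(U_j)=\fgl(U_j)$. Since $\fh_j$ is an ideal of $\fg$, in every case $U_j$ is linear or orthogonal. It follows that $\fh\cap\fg_0=0$.

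A linear syzygy for $\fg_0:V_0$ extends by zero to one for $\fg:V$, so its values lie in $\fh\cap\fg_0$. Thus $\fh(\fg_0:V_0)=0$. Moreover $R_0$ satisfies \K3, by Lemma~\ref{le:structure} and Remark~\ref{re:transfer}. Lemma~\ref{le:reduction} now yields (2).

(2)$\iff$(3). Let $\mu_0$ be the moment map of $\fg_0:V_0$. By \ref{ss:blocks}, the ideal defining $R_j$ has height $n_j-1$ when $U_j$ is orthogonal, and $n_j$ when it is linear. Lemma~\ref{le:structure} therefore gives
\[
\dim\fg-\height(\mu)=\dim\fg_0-\height(\mu_0)+\sum_{j=1}^r\binom{n_j-1}2+\sum_{j=r+1}^ln_j(n_j-1)\,,
\]
and the equivalence follows.

Finally, the difference between dimension and depth is additive on tensor products and is unchanged modulo a regular sequence. Under (2) it is zero for $R_0$. The formula for $\depth R$ thus follows from \ref{ss:blocks} and Lemma~\ref{le:structure}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:semisimple}]
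A semisimple $\fg$ has no linear summands. The ideal $\fg'$ in the proof of Lemma~\ref{le:structure} is semisimple, so the characters $\chi_j$ vanish and $\fg=\fg_0\times\fb$. The condition is therefore necessary, by Theorem~\ref{th:main}. It is sufficient by Remark~\ref{re:transfer} and \ref{ss:blocks}.
\end{proof}

For example, let $\fg$ be simple and $V$ irreducible, with $\fg\ne\fso(V)$. If a general vector has nonzero stabilizer, then \eqref{eq:modular} fails and $R$ is not Koszul. This covers all such $V$ with $\dim V<\dim\fg$, and also the adjoint representations in rank at least two.

\begin{proof}[Proof of Corollary~\ref{co:classical}]
For $m=1$ and $\fg=\fgl_n$ or $\fso_n$, see \ref{ss:blocks}. In all other cases there are no linear or orthogonal summands; for $m\ge2$ this is because $\fg$ acts faithfully on each summand. So by Theorem~\ref{th:main} the algebra $R$ is Koszul if and only if \eqref{eq:modular} holds.

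View $V$ as the space of $d\times m$ matrices, where $d=2n$ for $\fsp_n$ and $d=n$ otherwise. For $\max\{0,d-m\}\le j\le d$, the matrices of rank $d-j$ form a subvariety of codimension $j(m-d+j)$. The stabilizer of such a matrix consists of the elements that annihilate its column space. It is zero for $j=0$, and for $j\ge1$ its dimension is
\[
\sigma(j)=dj\,,\quad\binom j2\,,\quad dj-1\,,\quad\binom{j+1}2
\]
in the cases (1), (2), (3), (4), respectively. Condition \eqref{eq:modular} says that $j(m-d+j)\ge\sigma(j)$ for all $j\ge1$ in the stated range.

If $m<d$, the choice $j=d-m$ forces $\sigma(d-m)=0$, so $\fg=\fso_n$ and $m=d-1$. In this case, and whenever $m\ge d$, the value $j=1$ is in the range. Since $j-\sigma(j)/j$ increases with $j$, the condition reduces to $m\ge d-1+\sigma(1)$. These are the bounds in the statement.
\end{proof}

\begin{remark}
\label{re:wild}
Let $W_1,W_2$ be vector spaces. Any subspace $\fg\subseteq\Hom_k(W_1,W_2)$ is an abelian, hence reductive, Lie algebra of square-zero endomorphisms of $V=W_1\oplus W_2$. The algebra $R(\fg:V)$ is a polynomial extension of the quotient of $k[W_1\times W_2^*]$ by the corresponding space of bilinear forms, and that space is arbitrary. This is the reason for assuming complete reducibility in Theorem~\ref{th:main}.
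\end{remark}

\begin{thebibliography}{99}

\bibitem{Av}
L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, Basel, 1998, 1--118.

\bibitem{ACI}
L.~L.~Avramov, A.~Conca, S.~B.~Iyengar, \emph{Free resolutions over commutative Koszul algebras}, Math. Res. Lett. \textbf{17} (2010), 197--210.

\bibitem{Bl}
S.~Blum, \emph{Subalgebras of bigraded Koszul algebras}, J. Algebra \textbf{242} (2001), 795--809.

\bibitem{BCV}
W.~Bruns, A.~Conca, M.~Varbaro, \emph{Maximal minors and linear powers}, J. Reine Angew. Math. \textbf{702} (2015); arXiv:1203.1776.

\bibitem{CHI}
A.~Conca, H.-C.~Herbig, S.~B.~Iyengar, \emph{Koszul properties of the moment map of some classical representations}, Collect. Math. \textbf{69} (2018); arXiv:1705.02688.

\bibitem{Ga}
A.~S.~Galaev, \emph{Irreducible complex skew-Berger algebras}, Differential Geom. Appl. \textbf{27} (2009), 743--754; arXiv:0811.2719.

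\bibitem{Ga2}
A.~S.~Galaev, \emph{Irreducible holonomy algebras of Riemannian supermanifolds}, arXiv:0906.5250.

\bibitem{Go}
S.~Goto, \emph{The divisor class group of a certain Krull domain}, J. Math. Kyoto Univ. \textbf{17} (1977), 47--50.

\bibitem{HS}
H.-C.~Herbig, G.~W.~Schwarz, \emph{The Koszul complex of a moment map}, J. Symplectic Geom. \textbf{11} (2013), 497--508.

\bibitem{Jo}
T.~J\'ozefiak, \emph{Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. \textbf{53} (1978), 595--607.

\bibitem{Kac}
V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem{Ku}
R.~E.~Kutz, \emph{Cohen--Macaulay rings and ideal theory in rings of invariants of algebraic groups}, Trans. Amer. Math. Soc. \textbf{194} (1974), 115--129.

\bibitem{Pa}
D.~I.~Panyushev, \emph{The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties}, Compositio Math. \textbf{94} (1994), 181--199.

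\bibitem{Sa}
A.~Sammartano, \emph{Blowup algebras of rational normal scrolls}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1610.03931.

\end{thebibliography}

\end{document}
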